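\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb E}\newcommand{\PP}{\mathbb P}\newcommand{\RR}{\mathbb R}
\newcommand{\bE}{\mathbf E}\newcommand{\bF}{\mathbf F}\newcommand{\bN}{\mathbf N}
\newcommand{\one}{\mathbf 1}\newcommand{\sG}{\mathsf G}\newcommand{\sT}{\mathsf T}
\newcommand{\cT}{\mathcal T}\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}\newcommand{\cB}{\mathcal B}\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\cov}{cov}

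\begin{document}
\title{\bfseries A dimension-free second-order Poincar\'e inequality for Rademacher functionals in the convex and Wasserstein distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The convex distance and the quadratic Wasserstein distance between a vector of Rademacher functionals and a Gaussian vector are bounded by fourth moments of first- and second-order discrete Malliavin derivatives. The constant is absolute, there are no logarithmic factors, and the underlying sequence may be infinite, non-symmetric and non-homogeneous. The order of the bound cannot be improved, even in growing dimension. The proof uses a smart path whose covariance is random and adapted to the functional. Vertex degrees in the Erd\H{o}s-R\'enyi random graph and intrinsic volumes of random cubical complexes serve as applications.
\end{abstract}

\section{Introduction}

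Let $X=(X_k)_{k\in\mathbb N}$ be independent signs with $\PP(X_k=1)=p_k\in(0,1)$ and $q_k=1-p_k$. Let $\bF=\bF(X)$ be a centred random vector in $\RR^d$ whose covariance matrix is the identity $I$, and let $\bN$ be standard Gaussian in $\RR^d$. Krokowski and Th\"ale \cite{KT} bounded the distance between $\bF$ and $\bN$ by moments up to order four of the discrete derivatives $D_k\bF$ and $D_mD_k\bF$. Their metric $d_4$ requires test functions with four bounded derivatives, and their bound is a sum over all pairs of components with additional factors $d^{3/2}$ and $d^2$. In this paper we remove both the smoothness and the dependence on $d$. We work with
\[
d_c(\bF,\bN):=\sup_{A\subset\RR^d\text{ convex, Borel}}|\PP(\bF\in A)-\PP(\bN\in A)|,\qquad W_2(\bF,\bN):=\inf\,(\EE|\bF-\bN|^2)^{1/2},
\]
where the infimum runs over all couplings. Note that $d_4\le\sqrt d\,W_2$. Our results are the following.

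\begin{itemize}
\item[(i)] Theorem \ref{thm:MS} is a Malliavin-Stein bound for $d_c+W_2$ with an absolute constant.
\item[(ii)] Theorem \ref{thm:main}, the main result, is the second-order Poincar\'e inequality
\[
d_c(\bF,\bN)+W_2(\bF,\bN)\le c\,(B_1^2+\dots+B_5^2)^{1/2}
\]
with an absolute constant $c$. The $B_i$ are the five terms of the univariate Kolmogorov bound in \cite{ERTZ}, with Euclidean norms in place of absolute values. The one difference is that the expectations in $B_1$ and $B_2$ are conditioned on two signs. This costs only a constant factor if the $p_k$ stay away from $0$ and $1$; see Remark \ref{rem:star}. The order of the bound is attained (Remark \ref{rem:sharp}).
\item[(iii)] The limit theorems of \cite{KT} for vertex degrees and for the voxel model of a random cubical complex are obtained in the convex distance, at the same rates.
\end{itemize}

The Malliavin-Stein method for Rademacher functionals goes back to Nourdin, Peccati and Reinert \cite{NPR}. Univariate second-order inequalities in the Kolmogorov distance were proved in \cite{KRT,ERTZ}, and multivariate bounds for smooth test functions in \cite{KT,Dung}. In the convex distance, Schulte and Yukich \cite{SY} treated Poisson functionals, and Kasprzak and Peccati \cite{KP} treated functions of independent variables. Both use moments of order higher than four and have polynomial factors in $d$. For a linear statistic plus a remainder, Cai, Yang and Zhang \cite{CYZ} obtained the factor $d^{1/4}$ known for sums from Bentkus \cite{Bentkus}. Dimension-free bounds have recently been found for \emph{sums of independent vectors}: by Ling \cite{Ling} in $d_c$ with third moments, by Zhilova \cite{Zhilova} in $d_c$ with fourth moments, and by Fang, Su, Wang and Wang \cite{FSWW} in $W_2$. For linear $\bF$ our theorem reduces, up to the constant, to the Rademacher case of the last two results, which we do not use. We know of no earlier dimension-free inequality of this kind for non-linear functionals.

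Several ingredients of the proof are borrowed. The recursion for $d_c$ is classical \cite{Gotze,Bentkus}. The symmetry argument leading to fourth moments is in the spirit of Fang and Koike \cite{FK}. Direction-dependent smoothing appears in \cite{Ling,Zhilova}. Truncation of jumps, combined with a repeated use of the trapezoidal exchangeable pair identity, appears in \cite{Ling}. Interpolation with a random variance was used by Nourdin, Nualart and Peccati \cite{NNP}, and localization by a smooth weight is a standard device of Malliavin calculus. The main work here is to combine these ideas when no independent blocks are available, and to remove the smoothing at the corners of a convex set.

Section \ref{sec:calc} collects the tools from discrete Malliavin calculus. Section \ref{sec:clt} contains the two general bounds, and Section \ref{sec:app} the applications.

\section{Discrete Malliavin calculus}\label{sec:calc}

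We refer to \cite{Privault,KT} for the standard facts. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Hilbert-Schmidt norm and product, $\|\cdot\|_\op$ for the operator norm, $\|\cdot\|_2$ for $L^2$-norms, and $\gamma$ for the law of $\bN$. The symbols $\lesssim$, $O(\cdot)$, $c$ and $c'$ involve absolute constants only.

\paragraph{Discrete Malliavin derivative.} Let $G_k^\pm$ be the value of the functional $G$ when $X_k$ is set to $\pm1$, and put $D_kG:=\sqrt{p_kq_k}\,(G_k^+-G_k^-)$. Then $D_kG$ does not depend on $X_k$. For the rest of this section all functionals depend on $X_1,\dots,X_n$ only. For Hilbert-valued $G$ the Poincar\'e inequality reads $\EE\|G-\EE G\|^2\le\sum_k\EE\|D_kG\|^2$.

\paragraph{Ornstein-Uhlenbeck operator and Mehler's formula.} Let $Y_k$ be the standardization of $X_k$, and let $L:=-\sum_kY_kD_k$. On centred functionals $-L$ is self-adjoint with spectrum in $[1,\infty)$. If $X^r$ arises from $X$ by resampling each sign independently with probability $1-e^{-r}$, then $e^{rL}G=\EE[G(X^r)\mid X]$ and $D_ke^{rL}=e^{-r}e^{rL}D_k$. Hence, for centred $G$,
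\begin{equation}\label{mehler}
-D_kL^{-1}G=\int_0^\infty e^{-r}e^{rL}D_kG\,dr,\qquad -D_mD_kL^{-1}G=\int_0^\infty e^{-2r}e^{rL}D_mD_kG\,dr.
\end{equation}

\paragraph{Flips and integration by parts.} Let $X^{(k)}$ be $X$ with the $k$th sign reversed. Let $\omega_k:=1/(2p_k)$ if $X_k=1$ and $\omega_k:=1/(2q_k)$ otherwise, so that $\EE\omega_k=1$ and $\EE\omega_k^2=1/(4p_kq_k)$. For a function $J$ of a pair $(X,X')$ put
\[
\bE_XJ:=\sum_kp_kq_k\,\omega_k\,J(X,X^{(k)}),\qquad \bE J:=\EE\,\bE_XJ .
\]
Thus $\bE$ is the integral with respect to a finite measure, and this measure is invariant under the \emph{swap} $X\leftrightarrow X'$. We write $G':=G(X')$. In the $k$th summand $G'-G=-X_kD_kG/\sqrt{p_kq_k}$, and therefore
\begin{equation}\label{dirichlet}
\bE[(G'-G)(\tilde G'-\tilde G)]=\sum_k\EE[D_kG\,D_k\tilde G]=-\EE[\tilde G\,LG].
\end{equation}
We often use Bessel's inequality. For vector-valued functions $a,b$ and any measure $\nu$,
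\begin{equation}\label{bessel}
\Big\|\int ab^T\,d\nu\Big\|^2\le\Big\|\int bb^T\,d\nu\Big\|_\op\int|a|^2\,d\nu .
\end{equation}

\paragraph{A maximal Poincar\'e inequality.} The next proof uses the semigroup representation of Ivanisvili, van Handel and Volberg \cite{IHV}.

\begin{lemma}\label{lem:max}
Let $A=(A_s)_{s>0}$ be a functional with values in the space $L^1$ of integrable matrix-valued functions on $(0,\infty)$. Then
\[
\EE\sup_{t>0}\Big\|\int_0^t(A_s-\EE A_s)\,ds\Big\|^2\le\pi^2\sum_m\EE\|D_mA\|_{L^1}^2 .
\]
\end{lemma}
\begin{proof}
First let $f_m\in L^1$ be deterministic and let $\xi_m$ be independent and centred. Choose independent times $\tau_m$ with densities proportional to $\|f_m(\cdot)\|$. Then $\int_0^tf_m\,ds=\|f_m\|_{L^1}\EE[\one_{\tau_m\le t}f_m(\tau_m)/\|f_m(\tau_m)\|]$. By Jensen's inequality, and Doob's inequality conditionally on the $\tau_m$,
\begin{equation}\label{type}
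\EE\sup_t\Big\|\sum_m\xi_m\int_0^tf_m\,ds\Big\|^2\le4\sum_m\EE[\xi_m^2]\,\|f_m\|_{L^1}^2 .
\end{equation}
Now put $\xi_m^r:=e^{-r}(1-e^{-2r})^{-1}(Y_m-e^{-r}Y_m(X^r))$. Given $X$, this variable has mean $e^{-r}Y_m$ and is independent of $D_mA(X^r)$. Consequently,
\[
A-\EE A=\int_0^\infty\sum_mY_mD_me^{rL}A\,dr=\int_0^\infty\EE\Big[\sum_m\xi_m^r\,D_mA(X^r)\,\Big|\,X\Big]dr .
\]
Given $X^r$, the $\xi_m^r$ are independent and centred. Moreover, $\xi_m^r$ is independent of $D_mA(X^r)$ and has second moment $(e^{2r}-1)^{-1}$. Apply Minkowski's inequality, then \eqref{type} conditionally on $X^r$, and use $\int_0^\infty(e^{2r}-1)^{-1/2}dr=\pi/2$.
\end{proof}

\section{Multivariate central limit theorems}\label{sec:clt}

\subsection{A discrete Malliavin-Stein bound}

In this subsection $\bF$ depends on $X_1,\dots,X_n$, is centred and has covariance matrix $I$. Regard $(\bF,L^{-1}\bF)$ as a vector in $\RR^{2d}$, and put $a_k:=|D_k(\bF,L^{-1}\bF)|$ and $b_{km}:=|D_mD_k(\bF,L^{-1}\bF)|$.

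\begin{theorem}\label{thm:MS}
One has $d_c(\bF,\bN)+W_2(\bF,\bN)\lesssim\beta$, where
\[
\beta^2:=\sum_k\frac{\EE a_k^4}{p_kq_k}+\sum_m\EE\Big[\Big(\sum_k\omega_k\,b_{km}\Big(a_k+\frac{b_{km}}{\sqrt{p_mq_m}}\Big)\Big)^2\Big].
\]
\end{theorem}

We first establish an approximate integration by parts formula, which quickly gives the bound for $W_2$. We then compare $\bF$ and $\bN$ after adding a small Gaussian noise (Proposition \ref{prop:path}), and finally remove the noise.

Put $\Delta:=\bF'-\bF$ and $U:=L^{-1}\bF-(L^{-1}\bF)'$. By \eqref{dirichlet}, for every $\RR^d$-valued functional $G$,
\begin{equation}\label{stein}
\EE[\bF\cdot G]=\bE[U\cdot(G'-G)],\qquad\bE[U\Delta^T]=I,\qquad\bE[UU^T]\preceq I\preceq\bE[\Delta\Delta^T].
\end{equation}
Hence the matrix
\[
Q:=\beta^{-2}\,\bE\big[|\Delta|^2(\Delta\Delta^T+UU^T)\big]
\]
is positive definite, and $\tr Q\le1$ by the definition of $\beta$.

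For a covariance matrix $C$ let $\sG_C$ be convolution with $\cN(0,C)$, and let $\tau_z\varphi:=\varphi(\cdot+z)$. If $C$ is invertible and $\mathsf O$ is built from translations and derivatives, then
\[
\mathsf O\sG_C\varphi(x)=\EE[\mathsf O^\sharp(R)\varphi(x+R)],\qquad R\sim\cN(0,C),
\]
with a \emph{weight} $\mathsf O^\sharp$. For instance, $\tau_z^\sharp(R)=\exp(z\cdot C^{-1}R-z\cdot C^{-1}z/2)$ and $\nabla^\sharp(R)=C^{-1}R$. We fix deterministic matrices $C=C_t\succeq\frac t{10}I$, depending continuously on $t>0$. All weights refer to $C_t$ and are viewed as elements of $L^2(\gamma)$ via $R=C^{1/2}\bN$. The vectors $R_1,R_2,\dots$ have law $\cN(0,C)$ and are independent of each other and of $X$. Differentiating $\tau_z^\sharp$ gives
\begin{equation}\label{weights}
\|(\partial_{y_1}\cdots\partial_{y_j}\tau_z)^\sharp\|_2\lesssim t^{-j/2}|y_1|\cdots|y_j|\qquad(j\le4,\ |z|^2\le2t).
\end{equation}
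The constant is absolute because the weight involves at most five Gaussian coordinates.

Fix a smooth $\chi:[0,\infty)\to[0,1]$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and put $\chi_t:=\chi(|\Delta|^2/t)$. The error of the trapezoidal rule is the operator
\[
\mathsf a_\Delta:=\int_0^1\tau_{r\Delta}\,dr-\frac{1+\tau_\Delta}2=-\frac12\int_0^1r(1-r)\,\partial_\Delta^2\tau_{r\Delta}\,dr .
\]
Define the random objects
\[
M_t:=(\bE_X-\bE)[\chi_tU\Delta^T],\qquad e_t:=(\bE_X-\bE)\big[U\big(\chi_t(\mathsf a_\Delta\partial_\Delta)^\sharp-2(1-\chi_t)\big)\big].
\]
Write $\|M\|_*:=\sup_t\|M_t\|$ and $\eta_t^2:=\EE|e_t(R_1)|^2$.

\begin{lemma}\label{lem:conc}
One has
\[
\EE\|M\|_*^2+\bE\|M'-M\|_*^2+\int_0^\infty\eta_t^2\,dt\lesssim\beta^2\qquad\text{and}\qquad\EE\|\bE_X[UU^T]\|_\op\lesssim1+\beta.
\]
\end{lemma}
\begin{proof}
Let $J$ map $\RR^{2d}$ into a normed space, with $J(0)=0$ and $\|J(z)-J(\tilde z)\|\le(|z|+|\tilde z|)|z-\tilde z|$. Apply $D_m$ to the $k$th summand of $\bE_XJ(U,\Delta)$. For $k=m$ the result has norm at most $a_m^2/(2\sqrt{p_mq_m})$. For $k\ne m$ it has norm at most $\omega_kb_{km}(2a_k+b_{km}/\sqrt{p_mq_m})$, because one of the two values of $X_m$ is the actual one. Thus
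\begin{equation}\label{grad}
\sum_m\EE\|D_m\bE_XJ(U,\Delta)\|^2\le8\beta^2 .
\end{equation}
For $J=UU^T$, the Poincar\'e inequality and \eqref{stein} give the last assertion.

Up to a constant, \eqref{grad} also applies to $J=U\otimes j(\Delta)$ whenever $j$ is $O(1)$-Lipschitz and $j(0)=0$. First take $j(\Delta)=(\Delta\,\partial_t\chi_t)_{t>0}$, with values in $L^1(dt)$. Its derivative in a unit direction is $O(t^{-1})$ and vanishes unless $|\Delta|^2/2\le t\le|\Delta|^2$, so $j$ is $O(1)$-Lipschitz. Since $\int_0^tj(\Delta)_s\,ds=\chi_t\Delta$, Lemma \ref{lem:max} bounds $\EE\|M\|_*^2$. The same estimate bounds $\bE\|M'-M\|_*^2=\sum_m\EE\|D_mM\|_*^2$.

Next take $j(\Delta)=(\chi_t(\mathsf a_\Delta\partial_\Delta)^\sharp-2(1-\chi_t))_{t>0}$, with values in $L^2(dt;L^2(\gamma))$. By \eqref{weights}, its derivative in a unit direction has $L^2(\gamma)$-norm $O(|\Delta|^2t^{-3/2})$, and it vanishes for $t<|\Delta|^2/2$. So $j$ is again $O(1)$-Lipschitz, and the Poincar\'e inequality bounds $\int\eta_t^2dt$.
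\end{proof}

The mean effect of the jumps is described by a deterministic, translation invariant operator on vector fields,
\[
\cT\varphi:=\bE\big[\Delta\,(1-\chi_t-\chi_t\mathsf a_\Delta)(U\cdot\varphi)\big].
\]
Here $\bE$ acts on $(U,\Delta)$ only, also when $\varphi$ is random. Let $T=T(R)$ be the matrix-valued weight of $\cT$. By \eqref{weights}, $\|(1-\chi_t-\chi_t\mathsf a_\Delta)^\sharp\|_2\lesssim w_t:=\min(1,|\Delta|^2/t)$. We apply \eqref{bessel} once with $b=\sqrt{w_t}B^TU$ and once with $b=U$. For deterministic matrices $A,B$ this gives
\begin{align}
\EE\|ATB\|^2&\lesssim\beta^4t^{-2}\tr(AQA^T)\,\|B^TQB\|_\op,\label{T1}\\
\EE\|AT\|^2&\lesssim\bE[|A\Delta|^2w_t^2]\le\beta^2t^{-1}\tr(AQA^T).\label{T2}
\end{align}
In particular, $\EE\|T\|^2\lesssim\zeta_t^2:=\bE[|\Delta|^2w_t^2]$, and $\int_0^\infty\zeta_t^2\,dt=2\bE|\Delta|^4\le2\beta^2$.

\begin{lemma}\label{lem:ibp}
Let $\varphi$ be a bounded Borel vector field, and let $\Lambda$ be a functional with values in $L^2(\cN(0,C))$. Put $\Phi(x):=\EE[\Lambda(R_1)\varphi(x+R_1+R_2)\mid X]$ and $\nabla\Phi:=(\partial_j\Phi_i)_{i,j}$. Then
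\[
\cD(\Phi):=\EE\big[\langle I+M_t,\nabla\Phi(\bF)\rangle-\bF\cdot\Phi(\bF)\big]=\EE[\dv\cT\Phi(\bF)]-\cE(\Phi),
\]
where $\cE(\Phi):=\EE[(\Lambda(R_1)e_t(R_2)+\tilde e)\cdot\varphi(\bF+R_1+R_2)]$ and $\tilde e$ is a random vector satisfying
\[
(\EE|\tilde e|)^2\lesssim(1+\beta)\,\bE\|\Lambda'-\Lambda\|_2^2.
\]
\end{lemma}
\begin{proof}
By \eqref{stein}, $\EE[\bF\cdot\Phi(\bF)]=\bE[U\cdot(\Phi'(\bF')-\Phi(\bF))]$. We split this according to $1=(1-\chi_t)+\chi_t$. By the swap, the first part equals $-2\bE[(1-\chi_t)U\cdot\Phi(\bF)]$. In the second part we write
\[
\Phi'(\bF')-\Phi(\bF)=(\Phi'-\Phi)(\bF')+\tfrac12\partial_\Delta\Phi(\bF')+\tfrac12\partial_\Delta\Phi(\bF)+\mathsf a_\Delta\partial_\Delta\Phi(\bF).
\]
After multiplication by $\chi_tU$ and integration, the swap turns the first two terms into $(\Phi'-\Phi)(\bF)$ and $\frac12\partial_\Delta\Phi'(\bF)$. Hence
\[
\EE[\bF\cdot\Phi(\bF)]=\bE\Big[U\cdot\Big(\chi_t\partial_\Delta\Phi+\chi_t\mathsf a_\Delta\partial_\Delta\Phi-2(1-\chi_t)\Phi+\chi_t(1+\tfrac12\partial_\Delta)(\Phi'-\Phi)\Big)(\bF)\Big].
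\]
We have $I+M_t-\bE_X[\chi_tU\Delta^T]=\bE[(1-\chi_t)U\Delta^T]$ by \eqref{stein}, and $\bE[(1-\chi_t)U]=0$ by the swap. The formula follows, with
\[
\tilde e:=\bE_X\big[\chi_tU\,(\Lambda'-\Lambda)(R_1)\,(1+\tfrac12\Delta\cdot C^{-1}R_2)\big].
\]
By \eqref{bessel}, $\EE[|\tilde e|^2\mid X]\lesssim\|\bE_X[UU^T]\|_\op\,\bE_X\|\Lambda'-\Lambda\|_2^2$. The Cauchy-Schwarz inequality and Lemma \ref{lem:conc} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MS} for $W_2$]
We use F\"ollmer's coupling, see \cite{Lehec,EMZ}. Given $\bF$, let $(\Xi_r)_{r\le1}$ be a Brownian bridge from $0$ to $\bF$, and put $V_r:=\EE[\bF-\Xi_r\mid\Xi_r]/(1-r)$. Then $(V_r)_{r<1}$ is a martingale and $\Xi_r-\int_0^rV_u\,du$ is a standard Brownian motion. Therefore
\[
W_2(\bF,\bN)^2\le\EE\Big|\int_0^1V_r\,dr\Big|^2\le2\int_0^1(1-r)\,\EE|V_r|^2\,dr .
\]
Put $t=(1-r)/r$ and $C_t=\frac t2I$. We may write $\Xi_r/r=\bF+R_1+R_2=:\mathbf Y$, and then $V_r=\EE[\bF-(R_1+R_2)/t\mid\mathbf Y]$. For bounded $\varphi$ and $\Phi=\sG_{tI}\varphi$, Lemma \ref{lem:ibp} with $\Lambda=1$ gives
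\[
\EE[V_r\cdot\varphi(\mathbf Y)]=\EE[\bF\cdot\Phi(\bF)-\dv\Phi(\bF)]=\EE\big[\big((M_t-T(R_2)^T)C^{-1}R_1+e_t(R_2)\big)\cdot\varphi(\mathbf Y)\big].
\]
So $\EE|V_r|^2\lesssim(\beta^2+\zeta_t^2)/t+\eta_t^2$. Since $(1-r)|dr|=t(1+t)^{-3}dt$, integration gives $W_2^2\lesssim\beta^2$.
\end{proof}

We turn to $\delta:=d_c(\bF,\bN)$. Let $\eps$ satisfy $\beta\le\eps\le1$; it will be a large multiple of $\beta$. For $\lambda\ge1$ define the following functions of $Q$:
\[
H:=\eps^2Q^{4/7},\qquad\Pi_\lambda:=\one\{Q>\lambda^{-1/2}\},\qquad H_\lambda:=\lambda^{1/2}H\Pi_\lambda .
\]
The projection $\Pi_\lambda$ has rank at most $\lambda^{1/2}$, and $\Pi_1=H_1=0$. From now on $R\sim\cN(0,H)$ is independent of everything else. We write $A\ominus B:=\{x:x+B\subset A\}$.

\begin{lemma}\label{lem:gauss}
\begin{itemize}
\item[(a)] Let $\ell_B$ be the density of $\cN(0,I+B)$ with respect to $\gamma$. If $\|A\|,\|B\|\le1/4$, then $\|\ell_A-\ell_B\|_2\le2\|A-B\|$. In particular, the total variation distance between $\cN(0,I+B)$ and $\gamma$ is always at most $4\|B\|$.
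\item[(b)] Let $\tilde H=a^2H(I-\Pi_\lambda)$ with $a\in\{1,5\}$, let $\tilde R\sim\cN(0,\tilde H)$, and let $\cB=\tilde H^{1/2}\{|z|\le1\}$. For convex $A$ and $r>0$,
\[
\gamma\big((A+r\cB)\setminus(A\ominus r\cB)\big)\lesssim r\eps\lambda^{-1/56},\qquad\PP\big(\one_A(\bN)\ne\one_A(\bN+\tilde R)\big)\lesssim\eps\lambda^{-1/56}.
\]
Moreover, $\PP(x+\tilde R\in A)\le\PP(N_1\ge r)$ for $x\notin A+r\cB$, where $N_1\sim\cN(0,1)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The Hermite expansion of $\ell_B$ is $\sum_j(2^jj!)^{-1}\langle B^{\otimes j},\mathrm{He}_{2j}\rangle$, and $\sqrt{(2j)!}\le2^jj!$. Thus
\[
\|\ell_A-\ell_B\|_2\le\sum_j\|A^{\otimes j}-B^{\otimes j}\|\le\sum_jj4^{1-j}\|A-B\|\le2\|A-B\|.
\]

(b) By Ball's theorem \cite{Ball}, see also \cite{Bentkus}, the inner and the outer $r$-neighbourhood of the boundary of a convex set in $\RR^m$ have Gaussian measure $O(rm^{1/4})$. As in \cite{Ling}, we apply this on the fibres parallel to the spectral subspace $V_j$ of $Q$ for the interval $(2^{-j-1},2^{-j}]$. This subspace has dimension at most $2^{j+1}$. The set $\cB$ lies in the Minkowski sum of the balls of radius $a\eps2^{-2j/7}$ in those $V_j$ for which $2^{j+1}>\lambda^{1/2}$. Adding, or removing, these balls one at a time costs $O(r\eps\sum_j2^{-2j/7+j/4})=O(r\eps\lambda^{-1/56})$.

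If $x\notin A+r\cB$, the convex set $\{z:x+\tilde H^{1/2}z\in A\}$ misses the centred ball of radius $r$. It therefore lies in a half-space at distance $r$ from the origin, which proves the last claim. It follows that
\[
\PP(\bN\notin A,\ \bN+\tilde R\in A)\le\int_0^\infty\gamma((A+r\cB)\setminus A)\,\PP(N_1\in dr)\lesssim\eps\lambda^{-1/56}.
\]
By (a), $\PP(\bN\in A,\ \bN+\tilde R\notin A)$ exceeds this by at most $4\|\tilde H\|$. Finally, $\|\tilde H\|\le25\eps^2\lambda^{-1/28}$ because $\tr Q\le1$.
\end{proof}

The next result says that $\bF+R$ is Gaussian up to $O(\beta)$ in total variation, apart from a remainder which on convex sets is a small multiple of $\delta$.

\begin{proposition}\label{prop:path}
There is a linear functional $\cR$ on the bounded Borel functions such that
\begin{align}
|\EE h(\bF+R)-\EE h(\bN+R)-\cR(h)|&\lesssim\beta\|h\|_\infty,\label{P1}\\
|\cR(\sG_{H_\lambda}\one_B)|&\lesssim(\beta/\eps)^2\lambda^{-1/84}\,\delta\label{P2}
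\end{align}
for all bounded Borel $h$, all convex Borel sets $B$ and all $\lambda\ge1$.
\end{proposition}
\begin{proof}
\emph{Step 1: the path.} Define the commuting matrices
\[
K_t:=\max(H,t),\qquad P_t:=\one\{H<t\},\qquad S_t:=(I+K_t)^{-1/2},\qquad C_t:=K_t/10 .
\]
Outside finitely many times, $\partial_tS_t=-P_tS_t/(2+2t)$ and $\partial_t(S_tK_tS_t)=S_tP_tS_t/(1+t)$. Define a random symmetric matrix $W_t$ by
\[
S_tW_tS_t:=\int_0^tS_r\,\frac{P_rM_r+M_r^TP_r}2\,S_r\,\frac{dr}{1+r}.
\]
For $r\le t$ we have $\|S_t^{-1}S_r\|_\op^2\le(1+t)/(1+r)$. Hence $\|W_t\|\le t\|M\|_*$ and $\|W_t'-W_t\|\le t\|M'-M\|_*$.

Put $\theta:=(1-40\|M\|_*)_+$. On $\{\theta>0\}$ we have $\|C_t^{-1/2}W_tC_t^{-1/2}\|\le1/4$. Let $\Lambda$ be $\theta$ times the density of $\cN(0,C_t+W_t)$ with respect to $\cN(0,C_t)$, and let $\Lambda=0$ if $\theta=0$. By Lemma \ref{lem:gauss}(a),
\begin{equation}\label{Lam}
\EE[\Lambda(R_1)\mid X]=\theta\le1,\qquad\|\Lambda-1\|_2\lesssim\|M\|_*,\qquad\|\Lambda'-\Lambda\|_2\lesssim\|M'-M\|_* .
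\end{equation}
In particular, $\EE|\tilde e|\lesssim\beta$ in Lemma \ref{lem:ibp}.

Assume $\|h\|_\infty\le1$. Put $g:=h\circ S_0^{-1}$, $g_t:=g\circ S_t$ and $u_t:=\sG_{K_t/2}\,g_t$, so that $|\nabla u_t|\le\sqrt{2/t}$. For $i=1,2$ consider the $i$th power of $u_t$ and define
\[
f_{i,t}:=\theta\,\sG_{K_t/2+W_t}(u_t^i),\qquad\Psi_i(t):=\EE f_{i,t}(\bF),\qquad G_t^2:=\EE\big[\theta\,\sG_{K_t/2+W_t}|P_t\nabla u_t|^2(\bF)\big].
\]
We have $f_{i,t}=\theta\,[\sG_{S_t(K_t/2+W_t)S_t}(\sG_{S_tK_tS_t/2}\,g)^i]\circ S_t$. Differentiating the two covariances by the heat equation, and then the final $S_t$, we obtain
\begin{equation}\label{flow}
2(1+t)\,\partial_t\Psi_i(t)=\cD(P_t\nabla f_{i,t})-(i-1)G_t^2 .
\end{equation}
The matrix $W_t$ was chosen to produce the term $M_t$ in $\cD$.

At the start of the path, $\Psi_1(0)=\EE[\theta h(\bF+R)]=\EE h(\bF+R)+O(\beta)$. As $t\to\infty$ we have $S_t\to0$ and $S_tK_tS_t\to I$, while $\|S_tW_tS_t\|\le\|M\|_*$. By Lemma \ref{lem:gauss}(a), every limit point of $\Psi_1(t)$ is therefore within $O(\beta)$ of $\EE g(\bN)=\EE h(\bN+R)$.

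\emph{Step 2: integrating by parts twice.} Fix $t$ and drop it from the notation. Put
\[
s:=t/\eps^2,\qquad\sigma:=\beta^2/\eps^2\le1,\qquad\tilde P:=\one\{Q\le s^{7/6}\},
\]
and note that $P=\one\{Q<s^{7/4}\}$. Let $v:=u^i$, $\Phi:=P\nabla f_i$ and $\Phi_1:=\tilde P\cT\Phi$. Both fields have the form required in Lemma \ref{lem:ibp}, with $\varphi:=\sG_C^3P\nabla v$ and $\varphi_1:=\tilde P\cT\varphi$, respectively. We apply the lemma to $\Phi$, and then to $\Phi_1$ in order to rewrite $\EE\dv\Phi_1$. With $\cT_2:=(I-\tilde P)\cT+\cT\tilde P\cT$ and all fields evaluated at $\bF$, the result is
\begin{equation}\label{twice}
\cD(\Phi)=\EE[\dv\cT_2\Phi]-\cE(\Phi)-\cE(\Phi_1)-\EE\langle M,\nabla\Phi_1\rangle+\EE[\bF\cdot\Phi_1].
\end{equation}
Acting on $\sG_C^2$, the operator $\cT_2$ has the weight $\sT:=(I-\tilde P)T(R_3)+T(R_4)\tilde PT(R_3)$.

\emph{Step 3: the size of the weights.} By \eqref{T1}, for every unit vector $a$,
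\begin{equation}\label{alpha}
\EE|a^T\tilde PTP|^2\lesssim\beta^4t^{-2}\|\tilde PQ\|_\op\|PQ\|_\op\le\alpha_t^2:=\min(s^{11/12},s^{-2}).
\end{equation}
Applying \eqref{T2} conditionally on $R_4$, and using $\beta^2t^{-1}\|\tilde PQ\|_\op\le1$, we get $\EE\|\sT\|^2\lesssim\zeta_t^2$. Applying \eqref{T1} conditionally on $R_4$, and then once more, we get for deterministic $B$
\[
\EE\|C^{-1/2}\sT B\|^2\lesssim\frac{\beta^4}{t^2}\|B^TQB\|_\op\Big[\tr\big(K^{-1}Q(I-\tilde P)\big)+\frac{\beta^4}{t^2}\|\tilde PQ\|_\op^2\tr(K^{-1}Q)\Big].
\]
On the range of $I-\tilde P$, which is trivial for $s\ge1$, we have $K\succeq\eps^2s^{2/3}$. Everywhere $K\succeq\eps^2s$. So the square bracket is at most $2\eps^{-2}\min(s^{-2/3},s^{-3})$.

Next, $\eps^2\|PQ(t+H_\lambda)^{-1}\|_\op$ is at most $\min(s^{3/4},s^{-1})$. Considering the ranges of $\Pi_\lambda$ and $I-\Pi_\lambda$ separately, it is also at most $\lambda^{-1/2}\max(1,s^{-1})$. Consequently,
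\[
\kappa_{t,\lambda}^2:=t^2\,\EE\|C^{-1/2}\sT P(C+H_\lambda)^{-1/2}\|^2\lesssim\sigma^2\begin{cases}\min(s^{1/12},\lambda^{-1/2}s^{-5/3}),&s<1,\\ \lambda^{-1/2}s^{-3},&s\ge1.\end{cases}
\]
Splitting the integral at $s=\lambda^{-2/7}$ and $s=1$ gives
\begin{equation}\label{kappa}
\int_0^\infty\kappa_{t,\lambda}\,\frac{dt}t\lesssim\sigma\lambda^{-1/84}.
\end{equation}

\emph{Step 4: the terms in \eqref{twice}.} Put $\mathbf Y:=\bF+R_1+\dots+R_5$ and abbreviate $\Lambda=\Lambda(R_1)$. Then $\EE[\Lambda|P\nabla v(\mathbf Y)|^2]\le4G_t^2$ and $\|\nabla v\|_\infty\lesssim t^{-1/2}$. By \eqref{Lam} and the Cauchy-Schwarz inequality with weight $\Lambda$,
\[
|\cE(\Phi)|\lesssim\eta_tG_t+\beta t^{-1/2},\qquad|\EE[\bF\cdot\Phi_1]|=\big|\EE[\Lambda\,T(R_3)^T\tilde P\bF\cdot P\nabla v(\mathbf Y)]\big|\lesssim\zeta_tG_t .
\]
In the last step we used $\EE|T(R_3)^T\tilde P\bF|^2=\EE\|\tilde PT\|^2$, which holds because $\bF$ has covariance $I$.

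By \eqref{alpha}, $\|\varphi_1\|_\infty\lesssim\alpha_tt^{-1/2}$. Also $\|\nabla\sG_C\varphi_1\|\le\sqrt{10/t}\,\|\varphi_1\|_\infty$ pointwise, by \eqref{bessel}. Hence
\[
|\cE(\Phi_1)|+|\EE\langle M,\nabla\Phi_1\rangle|\lesssim\alpha_tt^{-1/2}(\eta_t+\beta+\beta t^{-1/2}).
\]
Now $\alpha_t\le1$, $\int\alpha_t\,dt/t\lesssim1$ and $\int(\eta_t^2+\zeta_t^2)\,dt\lesssim\beta^2$. Put $\mathcal G^2:=\int_0^\infty G_t^2\,dt/(1+t)$, which is finite because $G_t^2\le2/t$ and $P_t=0$ for small $t$. The integral with respect to $dt/(1+t)$ of the absolute values of the last four terms in \eqref{twice} is then $O(\beta(1+\mathcal G))$.

The first term in \eqref{twice} equals $\EE[\Lambda\,\xi\cdot\nabla v(\mathbf Y)]$ with $\xi:=P\sT^TC^{-1}R_5$. The vector $\xi$ is independent of $(X,R_1)$, and $\EE|\xi|^2=\kappa_{t,1}^2/(10t)$. So this term is $O(\kappa_{t,1}/t)$. By \eqref{Lam}, replacing $\Lambda$ by $1$ changes it by $O(\beta\kappa_{t,1}/t)$.

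\emph{Step 5: conclusion.} Integrate \eqref{flow} with $i=2$. Since $0\le\Psi_2\le1$, Step 4 and \eqref{kappa} give $\mathcal G^2\lesssim1+\beta\mathcal G$, so that $\mathcal G\lesssim1$. Now integrate \eqref{flow} with $i=1$. With the translation invariant operator $\mathsf O_t:=\dv\cT_2P_t\nabla\sG_{K_t}$ we obtain
\[
\EE h(\bN+R)-\EE h(\bF+R)=\int_0^\infty\frac{\EE\,\mathsf O_tg_t(\bF)}{2(1+t)}\,dt+O(\beta).
\]
In $\EE\,\mathsf O_tg_t(\bN)=\mathsf O_t\sG_{I/2}^2g_t(0)$, let $\dv$ and $\nabla$ act on the two factors $\sG_{I/2}$. This gives $|\EE\,\mathsf O_tg_t(\bN)|\le2(\EE\|\sT\|^2)^{1/2}\lesssim\zeta_t$, and $\int\zeta_t\,dt/(1+t)\lesssim\beta$. Thus \eqref{P1} holds with
\[
\cR(h):=-\int_0^\infty\frac{\mathsf O_t\rho_t(0)}{2(1+t)}\,dt,\qquad\rho_t(y):=\EE g_t(\bF+y)-\EE g_t(\bN+y).
\]

Finally, let $h=\sG_{H_\lambda}\one_B$. The matrix $S_0^{-1}S_t\preceq I$ commutes with $H_\lambda$. So $g_t=h\circ(S_0^{-1}S_t)$ is the indicator of a convex set, convolved with a Gaussian law whose covariance dominates $H_\lambda$. Hence $\rho_t=\sG_{H_\lambda}\tilde\rho_t$ with $\|\tilde\rho_t\|_\infty\le\delta$. Let $\nabla$ act on $\sG_{C+H_\lambda}$, let $\cT_2$ act on $\sG_C^2$, and let $\dv$ act on a further $\sG_C$. The resulting scalar weight has $L^2$-norm $\kappa_{t,\lambda}/t$. Therefore $|\mathsf O_t\rho_t(0)|\le\delta\kappa_{t,\lambda}/t$, and \eqref{kappa} gives \eqref{P2}.
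\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MS} for $d_c$]
Let $\mu$ be the law of $\bF$, let $\sigma=\beta^2/\eps^2$ and $\cB=H^{1/2}\{|z|\le1\}$, and let $\lambda_0$ be a large absolute power of $2$. By Proposition \ref{prop:path} with $\lambda=1$ and Lemma \ref{lem:gauss}(b),
\begin{equation}\label{smooth}
|\PP(\bF+R\in B)-\gamma(B)|\lesssim\eps+\sigma\delta\qquad\text{for all convex }B.
\end{equation}
We use repeatedly that $\mu$ and $\gamma$ differ by at most $2\delta$ on a difference of two convex sets. We also use that a Gaussian convolution of $\one_B$ is log-concave and so has convex superlevel sets.

\emph{Lower bound.} Let $A$ be open and convex. Put $A^-:=A\ominus\lambda_0\cB$ and $e(x):=\PP(x+R\in A^-)$. Outside $A$ we have $e\le\lambda_0^{-2}$ by Lemma \ref{lem:gauss}(b). Hence
\[
\int_{A^c}e\,d\mu=\int_0^{\lambda_0^{-2}}\mu(\{e>r\}\setminus A)\,dr\le2\lambda_0^{-2}\delta+\int_{A^c}e\,d\gamma\le2\lambda_0^{-2}\delta+O(\eps).
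\]
Since $\PP(\bF+R\in A^-)\le\mu(A)+\int_{A^c}e\,d\mu$, \eqref{smooth} and Lemma \ref{lem:gauss}(b) give
\begin{equation}\label{lower}
\gamma(A)-\mu(A)\le c\lambda_0\eps+(c\sigma+2\lambda_0^{-2})\delta .
\end{equation}

\emph{Upper bound away from corners.} Let $A$ be closed, convex and non-empty. Let $\psi$ be the distance to $A$ in the norm $|x|_H:=|H^{-1/2}x|$, and put
\[
A_r:=\{\psi\le r\}=A+r\cB,\qquad\bar\psi(x):=\EE\psi(x+R),\qquad A^*:=A\cap\{\bar\psi\le\lambda_0\}.
\]
The functions $\psi$ and $\bar\psi$ are convex. By the Gaussian Poincar\'e inequality, $\psi(x+R)$ has variance at most $1$. So on the convex set $A^*$ the function $\tilde e(x):=\PP(x+R\notin A_{2\lambda_0})$ is at most $\lambda_0^{-2}$. Its sublevel sets are convex, and as before $\int_{A^*}\tilde e\,d\mu\le2\lambda_0^{-2}\delta+O(\eps)$. Thus
\begin{equation}\label{upper}
\mu(A^*)\le\PP(\bF+R\in A_{2\lambda_0})+\int_{A^*}\tilde e\,d\mu\le\gamma(A)+c\lambda_0\eps+(c\sigma+2\lambda_0^{-2})\delta .
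\end{equation}

\emph{Corners.} The noise carries the points of $A\setminus A^*$ far away from $A$. We detect them by the fact that further noise carries them farther still. For dyadic $\lambda\ge\lambda_0$ let $Z_\lambda\sim\cN(0,H_\lambda)$ and $\tilde R_\lambda\sim\cN(0,25H(I-\Pi_\lambda))$ be independent of everything else. Note that $\EE|Z_\lambda|_H^2\le\lambda$. Put
\[
B_\lambda:=\{y:\PP(y+\tilde R_\lambda\in A_{3\lambda})>\tfrac12\},\qquad J_\lambda:=A_{3\lambda}\setminus(A_{\lambda/2}\cup B_\lambda),\qquad h_\lambda:=\sG_{H_\lambda}\one_{J_\lambda}.
\]
These functions have the following four properties.

(1) The set $B_\lambda$ is convex, so $\one_{J_\lambda}$ is a signed sum of four indicators of convex sets. By \eqref{P2}, $|\cR(h_\lambda)|\lesssim\sigma\lambda^{-1/84}\delta$.

(2) By Chebyshev's inequality, $h_\lambda\le\one\{\lambda/4\le\psi\le4\lambda\}+16/\lambda$. Hence $\sum_\lambda h_\lambda\le6$.

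(3) For every $y$, Lemma \ref{lem:gauss}(b) gives
\[
\PP(\bN+y\in J_\lambda)\le2\,\PP(\bN+y\in A_{3\lambda},\ \bN+y+\tilde R_\lambda\notin A_{3\lambda})\lesssim\eps\lambda^{-1/56}.
\]
Hence $\EE h_\lambda(\bN+R)\lesssim\eps\lambda^{-1/56}$.

(4) If $x\in A$ and $\lambda<\bar\psi(x)\le2\lambda$, then $\EE h_\lambda(x+R)\ge1/2$. To see this, put $\mathbf Y:=x+R+Z_\lambda$. By Chebyshev's inequality, $\lambda/2<\psi(\mathbf Y)\le3\lambda$ with probability $1-O(1/\lambda)$. Since $\psi$ is convex and $\psi(x)=0$, we have $\psi(x+5R)\ge5\psi(x+R)$. Together with Jensen's inequality this yields
\[
\EE\psi(\mathbf Y+\tilde R_\lambda)\ge\EE\psi\big(x+5(I-\Pi_\lambda)R\big)\ge5\bar\psi(x)-5\,\EE|\Pi_\lambda R|_H\ge5\lambda-5\lambda^{1/4}\ge4\lambda .
\]
The variance of $\psi(\mathbf Y+\tilde R_\lambda)$ is at most $26+\lambda^{1/2}$. Therefore $\PP(\mathbf Y\in B_\lambda)\le2\PP(\psi(\mathbf Y+\tilde R_\lambda)\le3\lambda)\lesssim\lambda^{-3/2}$. This proves (4) if $\lambda_0$ is large.

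Since $\mu$ has finite support, (4) shows that $\mu(A\setminus A^*)\le2\,\EE h(\bF+R)$ for a finite partial sum $h$ of $\sum_\lambda h_\lambda$. Applying \eqref{P1} once, to this $h$, and using (1)--(3), we obtain
\[
\mu(A\setminus A^*)\lesssim\eps+\sigma\delta.
\]

Boundaries of convex sets are $\gamma$-null. So the last estimate, \eqref{lower} and \eqref{upper} give
\[
\delta\le c'\lambda_0\eps+(c'\beta^2/\eps^2+2\lambda_0^{-2})\,\delta .
\]
Take $\eps$ to be a large absolute multiple of $\beta$, so that the last bracket is at most $1/2$. This gives $\delta\lesssim\beta$. If this choice of $\eps$ exceeds $1$, the assertion is trivial.
\end{proof}

\subsection{A multivariate discrete second-order Poincar\'e inequality}

We return to infinite sequences. For $k\ne\ell$ and $G\ge0$ put
\[
\EE_{k\ell}[G]:=\max_{x,y\in\{-1,1\}}\EE[G\mid X_k=x,\ X_\ell=y].
\]
Define $B(\bF):=(B_1^2+\dots+B_5^2)^{1/2}$, where
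\begin{align*}
B_1^2&:=\sum_m\sum_{k\ne\ell}\big(\EE_{k\ell}[|D_k\bF|^2|D_\ell\bF|^2]\big)^{1/2}\big(\EE_{k\ell}[|D_mD_k\bF|^2|D_mD_\ell\bF|^2]\big)^{1/2},\\
B_2^2&:=\sum_m\sum_{k\ne\ell}\frac{\EE_{k\ell}[|D_mD_k\bF|^2|D_mD_\ell\bF|^2]}{p_mq_m},\qquad\qquad B_3^2:=\sum_k\frac{\EE|D_k\bF|^4}{p_kq_k},\\
B_4^2&:=\sum_{k,m}\frac{(\EE|D_k\bF|^4)^{1/2}(\EE|D_mD_k\bF|^4)^{1/2}}{p_kq_k},\qquad\qquad B_5^2:=\sum_{k,m}\frac{\EE|D_mD_k\bF|^4}{p_kq_k\,p_mq_m}.
\end{align*}

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. For every $d\ge1$, every sequence $(p_k)$ in $(0,1)$ and every centred vector $\bF$ of $d$ Rademacher functionals with covariance matrix $I$,
\[
d_c(\bF,\bN)+W_2(\bF,\bN)\le c\,B(\bF).
\]
\end{theorem}
\begin{proof}
Suppose first that $\bF$ depends on finitely many signs. By Theorem \ref{thm:MS} it suffices to show that $\beta\lesssim B(\bF)$. By \eqref{mehler},
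\[
a_k\le\int e^{rL}|D_k\bF|\,\nu_1(dr),\qquad b_{km}\le\int e^{rL}|D_mD_k\bF|\,\nu_2(dr),
\]
where $\nu_j$ is the sum of a unit mass at $0$ and $e^{-jr}dr$. In particular, $\EE a_k^4\le16\,\EE|D_k\bF|^4$.

As in \cite{LPS,KT}, Mehler's formula and Jensen's inequality give
\[
\EE\Big(\sum_k\omega_kb_{km}a_k\Big)^2\le16\sup_{r,\tilde r\ge0}\EE\Big(\sum_k\omega_k\,|D_mD_k\bF(X^r)|\,|D_k\bF(\tilde X^{\tilde r})|\Big)^2,
\]
where $X^r$ and $\tilde X^{\tilde r}$ are conditionally independent resamplings of $X$. Expand the square. For $k\ne\ell$, apply the Cauchy-Schwarz inequality under the probability measure $\omega_k\omega_\ell\,d\PP$. Under this measure the coordinates of either resampling are still independent, and all of them except the $k$th and the $\ell$th have their original laws. So the $(k,\ell)$-term is at most the corresponding summand of $B_1^2$. For $k=\ell$, the factor $\omega_k^2$ is independent of the other factors and has mean $1/(4p_kq_k)$. This leads to the summand of $B_4^2$. The same argument bounds $\sum_m(p_mq_m)^{-1}\EE(\sum_k\omega_kb_{km}^2)^2$ by a multiple of $B_2^2+B_5^2$.

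In the general case, condition on $(X_k)_{k>n}$. Let $\mu_n$, $m_n$ and $\Sigma_n$ be the conditional law, mean and covariance of $\bF$. Let $B^{(n)}$ be the value of $B$ for the resulting functional of $X_1,\dots,X_n$. By reverse martingale convergence and the zero-one law, almost surely $\mu_n$ converges weakly to the law of $\bF$, $m_n\to0$ and $\Sigma_n\to I$.

Bounding a maximum of four terms by their sum and using the Cauchy-Schwarz inequality, we get $\EE(B^{(n)})^2\le4B(\bF)^2$. By Fatou's lemma there is an outcome for which the three convergences hold and $\liminf_nB^{(n)}\le2B(\bF)$. For this outcome apply the finite case to $\Sigma_n^{-1/2}(\bF-m_n)$, whose value of $B$ is at most $\|\Sigma_n^{-1}\|_\op B^{(n)}$. The claim follows because $W_2(\cdot,\bN)$ and $d_c(\cdot,\bN)$ are lower semicontinuous under weak convergence. For $d_c$, approximate a convex set from outside by open and from inside by closed convex sets.
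\end{proof}

\begin{corollary}\label{cor:cov}
Let $\bF$ be centred and square-integrable, and let $\bN_\Sigma\sim\cN(0,\Sigma)$. If $\Sigma$ is positive definite, then
\[
d_c(\bF,\bN_\Sigma)\lesssim\|\Sigma^{-1}\|_\op\big(\|\cov(\bF)-\Sigma\|+B(\bF)\big).
\]
If $\Sigma=\cov(\bF)\ne0$ has arbitrary rank and smallest positive eigenvalue $\lambda_+$, then
\[
d_c(\bF,\bN_\Sigma)\lesssim B(\bF)/\lambda_+,\qquad W_2(\bF,\bN_\Sigma)\lesssim\|\Sigma\|_\op^{1/2}B(\bF)/\lambda_+.
\]
\end{corollary}
\begin{proof}
The distance $d_c$ is invariant under invertible linear maps, and $B(A\bF)\le\|A\|_\op^2B(\bF)$. For the second assertion, standardize $\bF$ within the range of $\Sigma$. For the first we may assume that $\Sigma=I$ and $\|\cov(\bF)-I\|\le1/4$. Then combine the second assertion with Lemma \ref{lem:gauss}(a).
\end{proof}

\begin{remark}\label{rem:star}
If all $p_k$ lie in $[\varrho,1-\varrho]$, then $\EE_{k\ell}\le\varrho^{-2}\EE$. In this case, and in particular for symmetric sequences, Theorem \ref{thm:main} holds with ordinary expectations and a constant depending only on $\varrho$. The conditioning is also harmless whenever the derivatives are bounded pathwise, as in the sparse random graph below. We have not been able to replace $\EE_{k\ell}$ by $\EE$ uniformly in $(p_k)$, which is possible for $d=1$ by \cite{ERTZ}.
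\end{remark}

\begin{remark}\label{rem:sharp}
The order of the bound is attained in growing dimension; compare the lower bounds in \cite{Zhilova}. Take $p_k=1/4$ and $F_i=m^{-1/2}\sum_{j\le m}Y_{ij}$ for $i\le d$, with distinct standardized signs $Y_{ij}$. Then $B(\bF)^2=16d/(3m)$. Each $F_i$ lies on a lattice with span of order $m^{-1/2}$, so $W_2(\bF,\bN)\gtrsim\sqrt{d/m}$ for all $d$ and $m$.

For $d_c$, consider the convex function $\phi(x)=x^2+\sin x$ and the convex set $\{x:\sum_i\phi(x_i)\le d\}$. Expanding the characteristic function gives
\[
\EE\phi(F_1)=1-\frac{e^{-1/2}\,\EE[Y_{11}^3]}{6\sqrt m}+O(1/m),\qquad\EE[Y_{11}^3]\ne0,
\]
whereas $\EE\phi(N_1)=1$. The classical Berry-Esseen theorem, applied to both sums over $i$, yields $d_c(\bF,\bN)\ge c\sqrt{d/m}-c'/\sqrt d$ for large $m$ and $d\le m$. This is of order $B(\bF)$ once $d$ exceeds a large multiple of $\sqrt m$.
\end{remark}

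\section{Applications to random graphs and random cubical complexes}\label{sec:app}

Both applications rest on one estimate. Write $k\sim m$ if $D_mD_k\bF$ does not vanish identically. Suppose that $|\bF_k^+-\bF_k^-|\le a$ for all $k$, and put $\nu:=\sum_kp_kq_k$ and $r:=\sup_m\sum_{k\sim m}p_kq_k$. Then
\[
|D_k\bF|\le a\sqrt{p_kq_k},\qquad|D_mD_k\bF|\le2a\sqrt{p_kq_kp_mq_m}\,\one\{k\sim m\}.
\]
Hence $B_1^2+B_2^2\lesssim a^4\nu r^2$, $B_3^2\le a^4\nu$ and $B_4^2+B_5^2\lesssim a^4\nu r$. Altogether,
\begin{equation}\label{local}
B(\bF)\lesssim a^2(1+r)\sqrt\nu .
\end{equation}

\subsection{Degree counts in the Erd\H{o}s-R\'enyi random graph}

Consider the random graph on $n$ vertices with edge probability $p=\vartheta/(n-1)\in(0,1)$. Let $V_i$ be the number of vertices of degree $i$, and put $\pi_i:=\EE V_i/n$. For a non-empty proper subset $\mathcal I$ of $\{0,\dots,n-1\}$ let $\bF:=n^{-1/2}(V_i-\EE V_i)_{i\in\mathcal I}$, and let $\Sigma$ be its covariance matrix.

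\begin{theorem}
One has
\[
d_c(\bF,\bN_\Sigma)\lesssim\frac{(1+\vartheta)\sqrt\vartheta}{\big(1-\sum_{i\in\mathcal I}\pi_i\big)\min_{i\in\mathcal I}\pi_i}\cdot\frac1{\sqrt n}.
\]
\end{theorem}
\begin{proof}
Adding an edge changes two degrees by one. So $a=\sqrt{8/n}$ is admissible, whatever the size of $\mathcal I$. Only adjacent edges interact, so $r\le2\vartheta$, and $\nu\le n\vartheta/2$. By \cite{GR},
\[
\Sigma_{ij}=\pi_i\one\{i=j\}-\pi_i\pi_j+\pi_i\pi_j\frac{(i-\vartheta)(j-\vartheta)}{\vartheta(1-p)}.
\]
The last term defines a positive semidefinite matrix. By the Cauchy-Schwarz inequality, the smallest eigenvalue of $\Sigma$ is therefore at least $(1-\sum_{i\in\mathcal I}\pi_i)\min_{i\in\mathcal I}\pi_i$. Now use \eqref{local} and Corollary \ref{cor:cov}.
\end{proof}

For fixed $\vartheta$ and $\mathcal I$ this is the rate $n^{-1/2}$ which \cite[Theorem 4.5]{KT} gives in $d_4$. The set $\mathcal I$ may now also grow with $n$.

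\subsection{Intrinsic volumes of random cubical complexes}

In the voxel model, each of the $n^m$ closed unit cubes of the $m$-dimensional torus of side length $n\ge3$ is kept independently with probability $p\in(0,1)$. Let $\mathbf V$ be the vector of the $m+1$ intrinsic volumes of the union of these cubes, centred and divided by $n^{m/2}$. Its covariance matrix $\Sigma$ does not depend on $n$ by \cite[Lemma 4.6]{KT}.

\begin{theorem}
There is a constant $c(m,p)$ such that $d_c(\mathbf V,\bN_\Sigma)+W_2(\mathbf V,\bN_\Sigma)\le c(m,p)\,n^{-m/2}$.
\end{theorem}
\begin{proof}
The intrinsic volumes are sums of bounded contributions of the open faces, and switching a cube affects only its own $3^m$ faces. So \eqref{local} applies with $a=c(m)n^{-m/2}$, $r\le3^m$ and $\nu\le n^m$. The claim follows from the second part of Corollary \ref{cor:cov}.
\end{proof}

\begin{thebibliography}{99}\small
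\bibitem{Ball} K. Ball, The reverse isoperimetric problem for Gaussian measure, \emph{Discrete Comput. Geom.} 10 (1993).
\bibitem{Bentkus} V. Bentkus, On the dependence of the Berry-Esseen bound on dimension, \emph{J. Statist. Plann. Inference} 113 (2003).
\bibitem{CYZ} Z.-J. Cai, J.-C. Yang and Z.-S. Zhang, Improved Berry-Esseen bounds for multivariate nonlinear statistics in convex distance, arXiv:2610.10022.
\bibitem{Dung} N. T. Dung, Explicit rates of convergence in the multivariate CLT for nonlinear statistics, arXiv:1808.08053.
\bibitem{ERTZ} P. Eichelsbacher, B. Redno\ss, C. Th\"ale and G. Zheng, A simplified second-order Gaussian Poincar\'e inequality in discrete setting with applications, arXiv:2108.05216.
\bibitem{EMZ} R. Eldan, D. Mikulincer and A. Zhai, The CLT in high dimensions: quantitative bounds via martingale embedding, \emph{Ann. Probab.} 48 (2020).
\bibitem{FK} X. Fang and Y. Koike, Large-dimensional central limit theorem with fourth-moment error bounds on convex sets and balls, \emph{Ann. Appl. Probab.} 34 (2024).
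\bibitem{FSWW} X. Fang, Z.-Y. Su, J. Wang and X. Wang, Sharp fourth-moment Wasserstein CLT bounds, arXiv:2610.35354.
\bibitem{GR} L. Goldstein and Y. Rinott, Multivariate normal approximations by Stein's method and size bias couplings, \emph{J. Appl. Probab.} 33 (1996).
\bibitem{Gotze} F. G\"otze, On the rate of convergence in the multivariate CLT, \emph{Ann. Probab.} 19 (1991).
\bibitem{IHV} P. Ivanisvili, R. van Handel and A. Volberg, Rademacher type and Enflo type coincide, \emph{Ann. of Math.} 192 (2020).
\bibitem{KP} M. J. Kasprzak and G. Peccati, Vector-valued statistics of binomial processes: Berry-Esseen bounds in the convex distance, arXiv:2203.13137.
\bibitem{KRT} K. Krokowski, A. Reichenbachs and C. Th\"ale, Discrete Malliavin-Stein method: Berry-Esseen bounds for random graphs and percolation, arXiv:1503.01029.
\bibitem{KT} K. Krokowski and C. Th\"ale, Multivariate central limit theorems for Rademacher functionals with applications, arXiv:1701.07365.
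\bibitem{LPS} G. Last, G. Peccati and M. Schulte, Normal approximation on Poisson spaces: Mehler's formula, second order Poincar\'e inequalities and stabilization, \emph{Probab. Theory Related Fields} 165 (2016).
\bibitem{Lehec} J. Lehec, Representation formula for the entropy and functional inequalities, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49 (2013).
\bibitem{Ling} Z. Ling, The multivariate Berry-Esseen theorem with an absolute constant, arXiv:2611.02195.
\bibitem{NNP} I. Nourdin, D. Nualart and G. Peccati, Quantitative stable limit theorems on the Wiener space, \emph{Ann. Probab.} 44 (2016).
\bibitem{NPR} I. Nourdin, G. Peccati and G. Reinert, Stein's method and stochastic analysis of Rademacher functionals, \emph{Electron. J. Probab.} 15 (2010).
\bibitem{Privault} N. Privault, \emph{Stochastic Analysis in Discrete and Continuous Settings with Normal Martingales}, Springer, 2009.
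\bibitem{SY} M. Schulte and J. E. Yukich, Multivariate second order Poincar\'e inequalities for Poisson functionals, arXiv:1803.11059.
\bibitem{Zhilova} M. Zhilova, Sharp and explicit Berry-Esseen inequalities over convex sets, arXiv:2611.13106.
\end{thebibliography}
\end{document}
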